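\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\zu{[0,1]}
\def\om{\omega}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\II{\mathcal{I}}
\def\VV{\mathcal{V}}

\begin{document}

\title{On smoothness and time subordination for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which continuous curves in a Banach space become $C^n$, $C^\infty$, or H\"older of a given order $s>1$ after a change of time. The criterion is the finiteness of a sum of powers of oscillations. Characterizations were known for real functions, and for curves up to order two. The same time changes prove that every smooth tree-like loop is contractible through a smooth homotopy of rank at most one. Hence two smooth paths have the same holonomies, or the same signature, exactly when they are thinly homotopic in the $C^\infty$ sense.
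\end{abstract}

\maketitle

\section{Introduction and motivations}

A curve may be irregular because of its shape, or because of the clock with which it is run. Seuret \cite{Seuret} separated these two effects for real functions. Under homogeneity assumptions he writes $Z=g\circ f$, where $g$ is monofractal with exponent $H$ and $f$ is an increasing homeomorphism. His clock $f$ gives to each interval $I$ of suitable partitions a duration close to $\om_I(Z)^{1/H}$, where
$$\om_I(Z)=\sup_{t,t'\in I}\|Z(t)-Z(t')\|$$
is the oscillation of $Z$ on $I$. We apply this rule to another question: when can $g$ be taken \emph{smooth}?

\textbf{Throughout, $X$ is a real Banach space and $Z:\zu\to X$ is continuous.} For $s>0$ put $n=\lceil s\rceil$. We denote by $\Lambda^s$ the class of $C^{n-1}$ maps $g$ on a compact interval $I$ for which
$$[g]_{s,I}=\sup_{t\ne t'\in I}\frac{\|g^{(n-1)}(t)-g^{(n-1)}(t')\|}{|t-t'|^{s-n+1}}<\infty .$$
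We omit $I$ when it is the whole domain. For a $C^n$ map, $[g]_n=\sup\|g^{(n)}\|$.

\begin{definition}
Let $\CC$ be one of the classes $\Lambda^s$ ($s>1$), $C^n$ ($n\ge2$) or $C^\infty$. The \emph{order} of $\Lambda^s$ is $s$, that of $C^n$ is $n$, and the orders of $C^\infty$ are all the integers $n\geq2$. The curve $Z$ is \emph{$\CC$-subordinated} when $Z=g\circ f$, with $g:\zu\to X$ of class $\CC$ and $f$ an increasing homeomorphism of $\zu$.
\end{definition}

First order smoothness is well understood, see \cite{BG} for real functions and \cite{DZ1} for curves. For $X=\R$, all higher orders were settled by Laczkovich and Preiss \cite{LP} and by Lebedev \cite{Leb}. For vector-valued curves, Duda and Zaj\'\i\v cek \cite{DZ2} solved the problem for $C^2$ and for a bounded second derivative, in spaces with an equivalent Fr\'echet smooth norm; see also \cite{DZ3}. To our knowledge the problem has remained open for every $n\ge3$ and for $C^\infty$, even in the plane.

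Two simple cases show what has to be measured.

\smallskip
1. A strictly monotone real function is a time change of an affine one. For real functions the only obstacle is the need to stop at each turning point. With a bounded derivative of order $n$, a trip of size $\om$ between two stops takes a time of order $\om^{1/n}$.

\smallskip
2. Let $Z(t)=(t,u(t))$, where $u$ is increasing and is $C^2$ on no interval. Both coordinates are monotone, yet $Z$ is not $C^2$-subordinated: wherever the first coordinate of $g$ has a non-zero derivative, $u$ would be $C^2$.

\smallskip
We therefore need a substitute for monotonicity which sees the higher derivatives of the trace.

\begin{definition}\label{defstraight}
Let $s$ be an order of $\CC$. A compact interval $I\subset\zu$ is \emph{$s$-straight} if $Z$ is constant on $I$, or if there is $\ell\in X^*$, $\|\ell\|\le1$, such that $x=\ell\circ Z$ is strictly increasing on $I$ and $Z=G\circ x$ on $I$, where $G:x(I)\to X$ is of class $\CC$ and
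\begin{equation}\label{straight}
\|G'\|\le2,\qquad L^{s-1}[G]_s\le1,\qquad L=|x(I)| .
\end{equation}
Otherwise $I$ is \emph{$s$-bent}. For an interval $E$, let $B_s(E)$ be the supremum of $\sum_j\om_{I_j}(Z)^{1/s}$ over all families of non-overlapping $s$-bent intervals $I_j\subset E$. We set
$$V_s(Z)=\om_{\zu}(Z)^{1/s}+B_s(\zu).$$
\end{definition}

Thus a straight arc is a graph over a line, with a scale-invariant bound on its last derivative. The definition does not depend on the parametrization, and subintervals of straight intervals are straight. In \eqref{straight} we have $L\le\om_I(Z)\le2L$. When $X=\R$, straight means constant or strictly monotone.

\begin{theorem}\label{main}
The curve $Z$ is $\CC$-subordinated if and only if $V_s(Z)<\infty$ for every order $s$ of $\CC$. When $\CC$ is $\Lambda^s$, or $C^n$ with $s=n$, one has
\begin{equation}\label{quant}
C_s^{-1}V_s(Z)^s\le\inf_{Z=g\circ f,\ g\in\CC}\big([g]_s+\om_{\zu}(g)\big)\le C_sV_s(Z)^s ,
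\end{equation}
where $C_s$ depends only on $s$.
\end{theorem}

In Euclidean and Hilbert spaces the criterion is an explicit integral. A curve of infinite length is never $C^n$-subordinated. Suppose that $Z$ has finite length $\mathcal L$ and is constant on no interval, and let $F:[0,\mathcal L]\to X$ be its arc-length parametrization. Put $\kappa(z)=\|F^{(n)}(z)\|^{1/(n-1)}$ if $0<z<\mathcal L$ and $F$ is $C^n$ near $z$, and $\kappa(z)=\infty$ otherwise. Define the regularized radius of curvature
$$R_n(y)=\inf_{z}\big(|y-z|+1/\kappa(z)\big).$$

\begin{theorem}\label{integral}
In a Hilbert space, such a curve is $C^n$-subordinated if and only if
$$\int_0^{\mathcal L}R_n(y)^{\frac1n-1}\,dy<\infty .$$
This integral is comparable to $V_n(Z)$, with constants depending only on $n$.
\end{theorem}

Our main application concerns holonomy. Two smooth paths with the same endpoints in a manifold $M$ are \emph{thinly homotopic} if they are joined by a $C^\infty$ homotopy, fixing the endpoints, whose differential has rank at most one everywhere. This relation was introduced by Caetano and Picken \cite{CP}, after Barrett \cite{Bar}. It defines the path groupoid on which parallel transport is a functor \cite{SW}. Thinly homotopic paths have the same parallel transports, and one would like to know the converse.

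Call a loop \emph{tree-like} if it can be written $\Psi\circ\pi$, where $\pi$ is a continuous loop in an $\R$-tree and $\Psi$ is continuous. A path of bounded variation in $\R^d$ has trivial signature if and only if it is tree-like \cite{HL,BGLY}. Tlas \cite{Tlas} considered $C^1$ loops with zero velocity at the base point, and a principal bundle with a semisimple structure group. He proved that the holonomy of every connection is trivial if and only if the loop is tree-like, and that the loop then has a null-homotopy of rank at most one. That homotopy is of class $C^1$, whereas the path groupoid requires $C^\infty$. We know of no earlier proof of the smooth statement.

\begin{theorem}\label{thin}
Every tree-like $C^\infty$ loop in a manifold is thinly homotopic, within its own image, to the constant loop.
\end{theorem}

\begin{corollary}\label{holonomy}
Fix a principal bundle over $M$ with a connected semisimple structure group. For smooth paths $\gamma_0,\gamma_1$ with the same endpoints, the following are equivalent:
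\begin{enumerate}
\item they are thinly homotopic;
\item they have the same parallel transport for every connection;
\item the loop $\gamma_0\cdot\gamma_1^{-1}$ is tree-like;
\item (when $M=\R^d$) they have the same signature.
\end{enumerate}
\end{corollary}

Besides the allocation of time of \cite{Seuret}, which for real functions also underlies \cite{LP,Leb}, we use several known ideas. The form of $V_s$ is modelled on the second order condition of \cite{DZ2}. The scalar case of Lemma \ref{glaeser} follows from the higher order Glaeser inequality of Ghisi and Gobbino \cite{GG}, and our proof of the vector case uses local polynomial approximation in the manner of Yomdin \cite{Yom}. Contracting a tree along a height function is the usual way to deal with tree-like loops \cite{HL,Tlas}; here the height has to be chosen so that the contraction is smooth.

Section \ref{prel} contains the estimates on smooth curves. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{around} we prove Theorem \ref{integral} and show that in $\R^d$ it suffices to test pairs of coordinates. Theorem \ref{thin} is proved in Section \ref{tree}. Section \ref{example} exhibits a plane curve which is $C^n$-subordinated for every $n$ but not $C^\infty$-subordinated.

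\section{Preliminary results}\label{prel}

Intervals are compact unless otherwise stated, and $\|u\|_I=\sup_I\|u\|$. We fix an increasing $C^\infty$ homeomorphism $\theta$ of $\zu$, with $\theta(1-t)=1-\theta(t)$, all of whose derivatives vanish at $0$ and $1$.

\subsection{Oscillations and derivatives}

We need three standard inequalities. If $u\in\Lambda^r$ and $1\le k<r$, then
\begin{equation}\label{interp}
|I|^k\|u^{(k)}\|_I\le C_r\big(\om_I(u)+|I|^r[u]_{r,I}\big).
\end{equation}
To see this, apply a linear functional, subtract a Taylor polynomial, and use the equivalence of norms on real polynomials of bounded degree.

If $g$ is $C^\infty$ on $\zu$, then for all $k\ge1$ and $0<\eta<1$ there is $C_{k,\eta}$, depending on $g$, such that
\begin{equation}\label{interp2}
|I|^k\|g^{(k)}\|_I\le C_{k,\eta}\,\om_I(g)^{1-\eta}\quad\text{for every }I.
\end{equation}
This is \eqref{interp}, with $r>k/\eta$, on the subintervals of $I$ of length $\min(|I|,\om_I(g)^{1/r})$.

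Finally, \eqref{interp} on $I$ and Taylor's formula at a point of $I$ give, for $I\subset J$,
\begin{equation}\label{remez}
\om_J(g)\le C_N\Big((|J|/|I|)^N\om_I(g)+|J|^N\|g^{(N)}\|_J\Big).
\end{equation}

Let $s>1$. We say that $g$ is \emph{$\ep$-affine} on $I$ (at order $s$) if for some $v\ne0$
$$\|g'-v\|_I\le\ep\|v\|\quad\text{and}\quad|I|^{s-1}[g]_{s,I}\le\ep\|v\| .$$

\begin{lemma}\label{graph}
There are $\ep_0,C>0$, depending only on $s$, with the following property. Let $g\in\CC$ be $\ep$-affine on $I$, with $\ep\le\ep_0$. Let $\|\ell\|\le1$ and $\ell(v)\ge\|v\|/2$. Then $x=\ell\circ g$ is strictly increasing on $I$, the map $G=g\circ x^{-1}$ is of class $\CC$, and
$$\|G'-v/\ell(v)\|\le C\ep,\qquad|x(I)|^{s-1}[G]_s\le C\ep .$$
In particular, there is $\ep_1=\ep_1(s)\in(0,1)$ such that $I$ is $s$-straight for $g$ whenever $g$ is $\ep_1$-affine on $I$.
\end{lemma}

\begin{proof}
By scaling, let $I=\zu$ and $\|v\|=1$. Write $g(t)=g(0)+tv+w(t)$. By \eqref{interp}, $w$, its derivatives of order less than $s$, and $[w]_s$ are bounded by $C\ep$. Hence $1/4\le x'\le2$, and $x^{-1}$ is of class $\CC$ with $\Lambda^s$ norm at most $C$. Now
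$$G(y)=g(0)+(y-x(0))\frac v{\ell(v)}+\Big(w-\ell(w)\frac v{\ell(v)}\Big)\circ x^{-1}(y),$$
and the chain rule gives both bounds. For the last assertion take $\ell(v)=\|v\|$.
\end{proof}

\subsection{A smooth curve is rarely far from affine}

\begin{proposition}\label{count}
Let $s>1$, $0<\ep<1$ and $g\in\Lambda^s(\zu)$. For every family of non-overlapping intervals $I$ on which $g$ is not $\ep$-affine,
$$\sum_I\om_I(g)^{1/s}\le C(s,\ep)\big([g]_s+\om_{\zu}(g)\big)^{1/s}.$$
\end{proposition}

The proof rests on the following lemma, in which $M_I=\|u\|_I$.

\begin{lemma}\label{glaeser}
Let $r>0$, and let $u:\zu\to X$ satisfy $[u]_r\le1$ and $\|u\|\le C_0$. Let $\II$ be a family of non-overlapping intervals such that $\om_I(u)>\ep M_I$. Then $\sum_{I\in\II}M_I^{1/r}\le C(r,\ep,C_0)$.
\end{lemma}

\begin{proof}
Put $D=\lceil r\rceil-1$. On any interval $J$, the Taylor polynomial $P$ of degree $D$ of $u$ at the left endpoint satisfies $\|u^{(k)}-P^{(k)}\|_J\le|J|^{r-k}$ for $k\le D$. Let $\II_\delta=\{I\in\II:\delta/2<M_I\le\delta\}$.

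\emph{Step 1: an interval $E$ contains at most $C(1+|E|\delta^{-1/r})$ members of $\II_\delta$.} Cutting $E$, it suffices to find a constant bound when $|E|^r\le\ep\delta/8$. Let $P$ be the Taylor polynomial on $E$. For $I\in\II_\delta$, $I\subset E$, we have $\|P\|_I\le2\delta$ and $\om_I(P)\ge\ep\delta/4$. The values of $P$ span a space of dimension at most $D+1$. An Auerbach basis of this space gives at most $D+1$ functionals $\ell_i$ of norm one with $\|y\|\le\sum_i|\ell_i(y)|$. So $\om_I(\ell_iP)\ge\ep\delta/(4(D+1))$ for some $i$. The real polynomial $\ell_iP$ has at most $D+1$ monotone pieces, so its variation on the set $\{|\ell_iP|\le2\delta\}$ is at most $4(D+1)\delta$. There are therefore at most $16(D+1)^3/\ep$ such intervals $I$.

\emph{Step 2: stopping intervals.} Let $A>\max(2,C_0)$ be large in terms of $r$. Consider the maximal dyadic intervals $J$ such that $M_J\ge A|J|^r$. They do not overlap, they cover $\{u\ne0\}$, and $M_J\le A2^r|J|^r$ by maximality.

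Fix such a $J=[a,b]$ and write $P(t)=\sum_jp_j((t-a)/|J|)^j$. Then $\max_j\|p_j\|\ge M_J/(2D+2)$. Put $\beta=2(D+1)!$, choose $k$ maximizing $\beta^k\|p_k\|$, and choose $\ell$ of norm one with $\ell(p_k)=\|p_k\|$. On $J$,
$$|J|^k(\ell P)^{(k)}\ge\|p_k\|-D!\sum_{j>k}\|p_j\|\ge\|p_k\|/2\ge\beta^{-D}M_J/(4D+4).$$
Since $A$ is large, $(\ell u)^{(k)}\ge cM_J|J|^{-k}$ on $J$, with $c=c(r)>0$.

It follows that, for $\delta\le M_J$, the set $\{t\in J:|\ell u(t)|\le\delta\}$ has at most $C$ components, each of length at most $C|J|(\delta/M_J)^{1/(D+1)}$. Indeed, if $k\ge1$, Rolle's theorem bounds their number, and a finite difference of order $k$ bounds their length. If $k=0$, the set is empty when $\delta<cM_J$, and otherwise we replace it by $J$.

\emph{Step 3: summation.} Every member of $\II_\delta$ contained in $J$ lies in one of these components. Summing Step 1 over $\delta=2^{-j}M_J$, $j\ge0$, we get
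$$\sum_{I\in\II,\ I\subset J}M_I^{1/r}\le C\sum_\delta\Big(\delta^{1/r}+|J|(\delta/M_J)^{1/(D+1)}\Big)\le C|J| .$$
If $I\in\II$ is contained in no stopping interval, choose a stopping interval $J$ containing a point of $I$ where $\|u\|=M_I$. Then $M_I^{1/r}\le M_J^{1/r}\le C|J|$, and $I$ sticks out of $J$, so each $J$ is chosen at most twice. Since $\sum|J|\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Normalize $[g]_s+\om_{\zu}(g)=1$, and put $u=g'$ and $r=s-1$. Then $[u]_r\le1$, and $\|u\|\le C_s$ by \eqref{interp}. Also $\om_I(g)\le|I|M_I$. Taking for $v$ a value of $u$ of norm $M_I$, we see that each interval of the family satisfies $\ep M_I<|I|^r$ or $\om_I(u)>\ep M_I$. In the first case $\om_I(g)^{1/s}\le\ep^{-1/s}|I|$. For the other intervals, H\"older's inequality and Lemma \ref{glaeser} give
$$\sum(|I|M_I)^{1/s}\le\Big(\sum|I|\Big)^{1/s}\Big(\sum M_I^{1/r}\Big)^{r/s}\le C.\qedhere$$
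\end{proof}

\subsection{Two tools for changing time}

Let $(P_i)$ be non-overlapping intervals with dense union in $\zu$. Choose durations $\tau_i>0$ with sum $1$, and increasing homeomorphisms $\xi_i:P_i\to\zu$, extended by $0$ on the left and by $1$ on the right. Then
\begin{equation}\label{clock}
f=\sum_i\tau_i\xi_i
\end{equation}
is an increasing homeomorphism of $\zu$, and $|f(P_i)|=\tau_i$. All our clocks have this form. Smoothness will be checked with the next lemma.

\begin{lemma}\label{glue}
Let $1\le m\le\infty$, let $U$ be relatively open in $\zu$, and let $K=\zu\setminus U$. Let $H:\zu^2\to X$ be continuous, and $C^m$ on $U\times\zu$. Assume that:
\begin{enumerate}
\item each partial derivative of $H(t,\la)$ of order between $1$ and $m$ tends to $0$, uniformly in $\la$, when $t\in U$ tends to a point of $K$;
\item for $t\in K$, $H(t,\la)=H(t)$ does not depend on $\la$, and $\|H(t)-H(t_0)\|=o(|t-t_0|)$ when $t\to t_0$ in $K$.
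\end{enumerate}
Then $H$ is $C^m$, and these derivatives vanish on $K\times\zu$.
\end{lemma}

\begin{proof}
Extended by zero, the derivatives are continuous. Let $t_0\in K$ and $t\in U$, and let $t_1$ be the point of $K$ between $t_0$ and $t$ which is closest to $t$. By the mean value inequality and (1), $\|H(t,\la)-H(t_1)\|=o(|t-t_0|)$. With (2), this shows that $\partial_tH=0$ at $(t_0,\la)$. Clearly $\partial_\la H=0$ there. The same argument applies to each extended derivative of order less than $m$.
\end{proof}

\begin{remark}\label{arcs}
For a continuous map $g$ of one variable we use the lemma as follows. Let $(J_i)$ be non-overlapping intervals. Suppose that $g$ is $C^m$ on each $J_i$ and that, for $1\le k\le m$, $g^{(k)}$ vanishes at the endpoints of $J_i$ and $\|g^{(k)}\|_{J_i}\to0$ as $i\to\infty$. Suppose also that for $a<b$ outside the interiors of the $J_i$,
\begin{equation}\label{incr}
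\|g(b)-g(a)\|\le\sum_{J_i\subset[a,b]}\operatorname{length}(g|_{J_i}).
\end{equation}
Then $g$ is $C^m$. Indeed (1) holds for the union $U$ of these interiors, and the right-hand side of \eqref{incr} is at most $(b-a)\sup_{[a,b]\cap U}\|g'\|$, which gives (2).
\end{remark}

\section{Proof of the decomposition of Theorem \ref{main}}\label{proof}

Suppose first that $Z=g\circ f$ with $g\in\CC$. If $I$ is $s$-bent for $Z$, then $g$ is not $\ep_1$-affine on $f(I)$, by Lemma \ref{graph}. Proposition \ref{count} gives $V_s(Z)<\infty$ and the first inequality in \eqref{quant}.

From now on, $Z$ is not constant and $V_s=V_s(Z)<\infty$ for every order $s$ of $\CC$. We write $\om_I$ for $\om_I(Z)$.

\subsection{First step: cutting the curve into straight pieces}

Let $K$ consist of $0$, $1$, and the points which are interior to no straight interval. This set is closed, and an interval with a point of $K$ in its interior is bent. When $\CC=C^\infty$, $K$ does not depend on $s$, because the second condition in \eqref{straight} holds at any given order on short subintervals.

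\begin{lemma}\label{cut}
There is a family $\EE$ of non-overlapping intervals, independent of $s$, whose union is $\zu\setminus K$ and which is locally finite there, such that
\begin{equation}\label{sumE}
\sum_{E\in\EE}\big(\om_E^{1/s}+2B_s(E)\big)\le C_sV_s .
\end{equation}
Each $E\in\EE$ can be cut into finitely many $s$-straight intervals $P$ with
\begin{equation}\label{sumP}
\sum_{P\subset E}\om_P^{1/s}\le\om_E^{1/s}+2B_s(E).
\end{equation}
\end{lemma}

\begin{proof}
Take finitely many components $(a,b)$ of $\zu\setminus K$, listed from left to right. For all but the last one, $[a,b+\eta]$ is bent for small $\eta>0$. The enlarged intervals of odd rank do not overlap, and neither do those of even rank. Hence the sum of $\om_{[a,b]}^{1/s}$ over all components is at most $2V_s$.

In each component choose, by continuity, an increasing sequence $(c_j)_{j\in\mathbb Z}$ going from $a$ to $b$, with $\om_{[c_j,c_{j+1}]}\le2^{1-|j|}\om_{[a,b]}$. Let $\EE$ consist of all the intervals $[c_j,c_{j+1}]$. Since $B_s$ is superadditive, \eqref{sumE} holds.

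By compactness, $E\in\EE$ can be cut into finitely many $s$-straight intervals. Take as few as possible. Then the union of two consecutive ones is bent. Grouping them in pairs, with at most one left over, gives \eqref{sumP}.
\end{proof}

Cut each $E\in\EE$ in some way into finitely many intervals, which we call \emph{pieces}. Let $S$ be the complement of the interiors of the pieces.

\begin{lemma}\label{nomotion}
For $a<b$ in $S$, we have $\|Z(b)-Z(a)\|\le\sum_{P\subset[a,b]}\om_P$. Moreover, the union of the pieces is dense.
\end{lemma}

\begin{proof}
Let $\eta>0$. By uniform continuity, $[a,b]$ has a finite partition by points of $S$ in which every interval is a piece or has oscillation at most $\eta$. An interval of this partition with no point of $K$ in its interior is, up to its endpoints, a chain of consecutive pieces. The inequality holds for it by continuity. The other intervals are bent, so the sum of their oscillations is at most $\eta^{1-1/s}V_s$. Let $\eta\to0$.

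If an open interval were contained in $S$, then $Z$ would be constant on it, so it would miss $K$. This is impossible since $S\setminus K$ is countable.
\end{proof}

\subsection{Construction of $g$ and $f$ at a finite order}

Let $P_1,P_2,\dots$ be the $s$-straight pieces of Lemma \ref{cut}, and let $\om_i=\om_{P_i}$. Choose $a_i\ge1$ tending to infinity, with $\sum a_i\om_i^{1/s}\le2\sum\om_i^{1/s}$. Set
$$w_i=a_i\om_i^{1/s}+2^{-i}V_s,\qquad W=\sum_iw_i\le C_sV_s,\qquad\tau_i=w_i/W .$$
If $Z$ is constant on $P_i$, let $\xi_i$ be affine. Otherwise $Z=G\circ x$ on $P_i$, with $x(P_i)=[x_0,x_0+L]$, and we put $\xi_i=\theta^{-1}((x-x_0)/L)$. Define $f$ by \eqref{clock}, and let $g=Z\circ f^{-1}$.

On $J_i=f(P_i)$, the map $g$ is constant or is obtained by an affine change of time from
$$u_i(y)=G(x_0+L\theta(y)),\qquad y\in\zu .$$
By \eqref{straight}, \eqref{interp} and the chain rule, $[u_i]_s$ and the derivatives of $u_i$ of orders $1$ to $n-1$ are bounded by $C_s\om_i$. These derivatives vanish at $0$ and $1$, and so does $u_i^{(n)}$ when $\CC=C^n$. Since $\om_i\le(W\tau_i/a_i)^s$,
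$$\|g^{(k)}\|_{J_i}\le C_sW^sa_i^{-s}\tau_i^{s-k}\quad(1\le k<n),\qquad[g]_{s,J_i}\le C_sW^sa_i^{-s}.$$
Lemma \ref{nomotion} gives \eqref{incr}. By Remark \ref{arcs}, $g$ is $C^{n-1}$, and it is $C^n$ when $\CC=C^n$. As $g^{(n-1)}$ vanishes outside the interiors of the $J_i$, we have $[g]_s\le2\sup_i[g]_{s,J_i}\le C_sV_s^s$. This completes the proof of \eqref{quant}.

\subsection{The case of $C^\infty$}

Here the exponent has to vary with the piece. Let $A_n\ge1$ be such that, on any $n$-straight piece $P$, the derivatives of orders $1$ to $n$ of the above map $u$ are bounded by $A_n\om_P$. Enumerate $\EE=\{E_1,E_2,\dots\}$. By \eqref{sumE} there are $1=i_2<i_3<\cdots$ such that
$$\sum_{i\ge i_n}\big(\om_{E_i}^{1/n}+2B_n(E_i)\big)\le2^{-n}/A_n\qquad(n\ge3).$$
For $i_n\le i<i_{n+1}$, cut $E_i$ into $n$-straight pieces $P$ satisfying \eqref{sumP}, and put $n(P)=n$. Choose positive weights $w_P\ge\om_P^{1/n(P)}$ with finite sum $W$, and define $f$ and $g$ as before with $\tau_P=w_P/W$. If $n=n(P)\ge3$ and $1\le k<n$, then
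$$\|g^{(k)}\|_{f(P)}\le A_nW^k\om_P^{1-k/n}\le A_nW^k\om_P^{1/n}\le W^k2^{-n}.$$
Each value of $n$ is taken by finitely many pieces. So Remark \ref{arcs} applies with $m=\infty$, and Theorem \ref{main} is proved. \qed

\section{Around Theorem \ref{main}}\label{around}

\subsection{Proof of Theorem \ref{integral}}

We may work with $F$ instead of $Z$. Write $R=R_n$, and let $A\ge2$ be large in terms of $n$. Suppose that $R(y)\ge A|I|$ at a point $y$ of an interval $I$. On the interval $E$ of length $A|I|$ centred at $y$, we have $\kappa\le2/|E|$. Thus $E\subset(0,\mathcal L)$, and $F$ is $C^n$ on $E$ with $\|F^{(n)}\|_E\le(2/|E|)^{n-1}$. Since $\|F'\|=1$, \eqref{interp} gives $\|F''\|_E\le C/|E|$. So $F$ is $\ep_1$-affine on $I$, and $I$ is straight.

Consequently $R\le A|I|$ on every bent interval $I$, and $\int_IR^{1/n-1}\ge c|I|^{1/n}\ge c\,\om_I^{1/n}$. Also $R\le\mathcal L$ everywhere. This proves $V_n\le C\int R^{1/n-1}$.

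Conversely, let $V_n<\infty$, and let $P$ be a piece from Lemma \ref{cut}. In \eqref{straight} we have $1\le\|G'\|\le2$, and $L^{k-1}\|G^{(k)}\|\le C$ for $k\le n$ by \eqref{interp}. The norm of a Hilbert space is smooth away from $0$. Passing to arc length therefore gives $\|F^{(n)}\|\le C|P|^{1-n}$ inside $P$. Hence $R(y)\ge c\operatorname{dist}(y,\partial P)$ on $P$, and
$$\int_PR^{1/n-1}\le C|P|^{1/n}\le C\om_P^{1/n}.$$
The lengths of the pieces add up to $\mathcal L$, since the $C^n$ parametrization of Section \ref{proof} has zero velocity outside them. Summing over $P$ ends the proof. \qed

\subsection{Pairs of coordinates suffice}

We saw in the introduction that the coordinates cannot be tested one at a time. They can be tested two at a time.

\begin{proposition}
A curve $Z=(Z_1,\dots,Z_d)$ in $\R^d$, $d\ge2$, is $\CC$-subordinated if and only if every plane curve $(Z_i,Z_j)$ is.
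\end{proposition}

\begin{proof}
Use the maximum norms, and write $(Z_i,Z_j)=g_{ij}\circ f_{ij}$. Fix an order $s$ and a small $\ep$. Let $I$ be a bent interval for $Z$, and choose $i$ with $\om_I(Z_i)=\om_I(Z)$.

Suppose that $g_{ij}$ is $\ep$-affine on $f_{ij}(I)$ for every $j\ne i$. The corresponding vector $v=(v_i,v_j)$ satisfies $|v_i|\ge(1-2\ep)\|v\|$. By Lemma \ref{graph}, one of the functions $x=\pm Z_i$ is strictly increasing on $I$, and each $Z_j$ is a function of $x$ satisfying \eqref{straight}. Then $I$ is straight, a contradiction.

So some $g_{ij}$ is not $\ep$-affine on $f_{ij}(I)$, where its oscillation equals $\om_I(Z)$. Proposition \ref{count}, applied to each $g_{ij}$, gives $V_s(Z)<\infty$. The converse is obvious.
\end{proof}

\section{Application to tree-like loops: Theorem \ref{thin}}\label{tree}

Let $\gamma$ be a non-constant smooth tree-like loop. All our homotopies take their values in its image. After embedding the manifold, we may thus assume that $\gamma$ lies in Euclidean $\R^d$ and has length at most $1$. We use three homotopies. The first makes the loop stop between nearly straight arcs. The second makes it stop at every vertex of the tree. The third contracts the tree.

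A point is \emph{flat} for a map if all derivatives of positive order vanish there. For two families of positive numbers, $a\ll b$ means that for every $m$ there is $C_m$ such that $a\le C_mb^m$ throughout the family.

\subsection{Durations adapted to all orders}

Let $x_i\in(0,1]$ be such that $S_m=\sum_ix_i^{1/m}<\infty$ for every $m\geq1$. We combine the normalized durations of all orders by setting
\begin{equation}\label{alloc}
\tau_i=\sum_{m\ge1}2^{-m}\frac{x_i^{1/m}}{S_m}.\qquad\text{Then}\quad\sum_i\tau_i=1,\quad x_i\le(2^mS_m)^m\tau_i^m .
\end{equation}
Suppose that the $x_i$ are the lengths of non-overlapping intervals of full measure in $\zu$. Inverting \eqref{clock}, we get a homeomorphism $\varphi$ which maps an interval of length $\tau_i$ onto the $i$-th interval by a rescaled copy of $\theta$. By Remark \ref{arcs}, $\varphi$ is smooth, it is flat outside the interiors of these intervals, and
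\begin{equation}\label{stair}
\|\varphi^{(k)}\|\le C_kS_k^k .
\end{equation}

\subsection{First homotopy: making the loop stop}

\begin{proposition}\label{stop}
The loop $\gamma$ is thinly homotopic to a smooth loop $g=\gamma\circ\varphi$, where $\varphi$ is an increasing homeomorphism, with the following properties. There are non-overlapping intervals $P_i$, of lengths $\tau_i$, on which $g$ has length $L_i>0$, such that:
\begin{enumerate}
\item $g$ is injective on $P_i$, the length of any subarc of $g|_{P_i}$ is at most three times its chord, and $g'=0$ on the complement $S$ of the interiors of the $P_i$;
\item $L_i\ll\tau_i$, and hence $\sum_iL_i^\alpha<\infty$ for every $\alpha>0$;
\item $g=F_i\circ x_i$ on $P_i$, where $F_i:\zu\to\R^d$ has constant speed $L_i$, $x_i:P_i\to\zu$ is a smooth increasing homeomorphism which is flat at both ends, and for all $k\ge1$ and $\eta>0$,
$$\|F_i^{(k)}\|\le C_{k,\eta}L_i^{1-\eta},\qquad\|x_i^{(k)}\|\le C_{k,\eta}L_i^{-\eta}.$$
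\end{enumerate}
\end{proposition}

\begin{proof}
In this proof $\om_I=\om_I(\gamma)$.

\emph{Cells.} Call an interval \emph{steady} if $\|\gamma'-v\|\le\|v\|/2$ on it for some $v\ne0$. On any other interval, $\gamma$ is not $\frac12$-affine at any order. The closure of a component of $\{\gamma'\ne0\}\cap(0,1)$ contains a zero of $\gamma'$, with at most one exception, so it is not steady. Cut each component as in Lemma \ref{cut}, with ``steady'' in place of ``straight''. This gives steady intervals, called \emph{cells}, which cover these components. Applying Proposition \ref{count} to the components and to unions of two consecutive cells, we get
$$W(\alpha)=\sum_{\text{cells }I}\om_I^\alpha<\infty\qquad\text{for every }\alpha>0 .$$

\emph{Blocks.} With $C_N$ as in \eqref{remez}, choose $j_0$ and integers $N_j\ge2$, $j\ge j_0$, which increase to infinity so slowly that
$$2C_N(1+\|\gamma^{(N)}\|_{\zu})+W(N^{-2})\le2^j\qquad\text{for }N=N_j .$$
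A dyadic interval $J$ of generation $j\ge j_0$ is \emph{active} if $\om_J\ge|J|^{N_j-1}$. The maximal active intervals are the \emph{blocks}. For a block $J$, with $N=N_j$, the last term in \eqref{remez} contributes at most $\om_J/2$. Hence
\begin{equation}\label{block}
|I|^N\le2C_N|J|\,\om_I\le\om_I\qquad\text{for every }I\subset J .
\end{equation}
In particular a block contains no flat point of $\gamma$, so it contains finitely many zeros of $\gamma'$. Conversely, all small dyadic intervals containing a non-flat point are active. The blocks thus form a locally finite cover of the open set $U$ of non-flat points. The parent of a block of generation $j>j_0$ is not active, so $\om_J\ll|J|$. By \eqref{interp2},
\begin{equation}\label{small}
\|\gamma^{(k)}\|_J\ll|J|\qquad\text{for each }k\ge1 .
\end{equation}

\emph{The time change.} The non-degenerate intersections $I$ of a block $J$ with the cells have full measure in $J$. By \eqref{block}, their relative lengths satisfy
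$$S_m(J)=\sum_I(|I|/|J|)^{1/m}\le|J|^{-1}W(1/(mN)).$$
This is at most $|J|^{-2}$ when $m\le N$, which excludes only finitely many blocks for a given $m$. So $S_m(J)\le C_m|J|^{-2}$ for all blocks. Let $\varphi:J\to J$ be the rescaled map of \eqref{stair} associated with these intervals, and let $\varphi$ be the identity outside $U$. Then $\varphi$ is a homeomorphism of $\zu$. It is smooth on $U$, since it is flat at the endpoints of the blocks, and $\|\varphi^{(k)}\|_J\le C_k|J|^{-3k}$. Put
$$H(t,\la)=\gamma\big((1-\la)t+\la\varphi(t)\big).$$
By \eqref{small}, each derivative of $H$ of positive order is $\ll|J|$ on $J\times\zu$. Outside $U$ we have $H(t,\la)=\gamma(t)$, and $\gamma$ is flat there. By Lemma \ref{glue}, $H$ is smooth. Its rank is clearly at most one.

\emph{The properties.} The $P_i$ are the intervals $\varphi^{-1}(I)$. Property (1) holds because $I$ is steady. By \eqref{alloc}, $|I|\le C_m|J|^{-3m}\tau_i^m$. Since $L_i\le|I|\,\|\gamma'\|_J$, \eqref{small} gives (2).

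Finally, rescale $I$ to $\zu$ and divide $\gamma$ by $L_i$. The resulting arc has speed between $1/3$ and $3$, and by \eqref{interp2} its derivatives are bounded by $C_{k,\eta}L_i^{-\eta}$ for every $\eta>0$. Such bounds are preserved by composition, and by inversion of a function whose derivative is bounded below. They therefore hold for the arc-length function and for $F_i/L_i$. Composing the arc-length function with the rescaled $\theta$, and using $\tau_i^{-1}\le C_\eta L_i^{-\eta}$, we get (3).
\end{proof}

\subsection{The edges of the tree}

Write $g=\Psi\circ\pi$, where $\pi$ maps $\zu$ onto a compact $\R$-tree $T$ and $\pi(0)=\pi(1)=o$. Since $g$ is injective on $P_i$, the set $A_i=\pi(P_i)$ is a segment of $T$. The \emph{length} $|e|$ of a subsegment $e$ of $A_i$ will mean the length of its image by $\Psi$.

Let $\VV$ be the closure of the union of $\pi(S)$ and of the set of branch points of $T$. An \emph{edge} is the closure of a component of some $A_i\setminus\VV$. Its endpoints are in $\VV$ and its interior contains no branch point. So a segment of $T$ which meets the interior of an edge contains that edge or ends inside it. In particular, distinct edges have disjoint interiors.

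\begin{lemma}\label{edges}
The edges contained in $A_i$ have total length $L_i$, and
\begin{equation}\label{sumedges}
\sum_i\sum_{e\subset A_i}|e|^\alpha<\infty\qquad\text{for every }\alpha>0 .
\end{equation}
Moreover, $\|\Psi(w)-\Psi(w')\|\le\sum_e|e\cap[w,w']|$ for all $w,w'\in T$.
\end{lemma}

\begin{proof}
Let $0<\delta<1$, and call an index $j$ \emph{large} if $L_j\ge\delta$. There are $\nu\le C_\alpha\delta^{-\alpha}$ large indices, for every $\alpha>0$. Removing the interiors of the large $P_j$ from $\zu$ leaves at most $\nu+1$ intervals $Q$, possibly degenerate. On each of them $g$ has length at most
$$\rho=\sum_{L_j<\delta}L_j\le C\delta^{1/2}.$$
Note that $(\nu+1)\rho\le C\delta^{1/4}$. The tree is covered by the subtrees $\pi(Q)$ and the large segments $A_j$.

Fix $i$, and project $T$ onto $A_i$ by the nearest point map. Let $\mathcal B\subset A_i$ be the union of the endpoints of $A_i$, the projections of the sets $\pi(Q)$, and the endpoints of the projections of the large $A_j$. The projection of $\pi(Q)$ is a point or is $\pi(Q)\cap A_i$, so its length is at most $3\rho$. Thus $\mathcal B$ is a union of at most $3\nu+3$ segments or points, of total length at most $C'\delta^{1/4}$.

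We claim that $\VV\cap A_i\subset\mathcal B$. A point of $T\setminus A_i$ lies in some $\pi(Q)$ or in a large $A_j$, and in both cases it projects into $\mathcal B$. Every branch point on $A_i$ is the projection of such a point, and $\pi(S)$ is covered by the $\pi(Q)$. So all branch points and all points of $\pi(S)$ project into the closed set $\mathcal B$, which proves the claim.

Letting $\delta\to0$, we see that $\VV\cap A_i$ has zero length. Also, an edge of $A_i$ longer than $C'\delta^{1/4}$ contains a component of $A_i\setminus\mathcal B$, so there are at most $3\nu+4$ such edges. An edge of length at least $\ep$ can only lie in segments $A_i$ with $L_i\ge\ep$. Hence, for every $\alpha>0$, there are at most $C_\alpha\ep^{-\alpha}$ pairs $(i,e)$ with $e\subset A_i$ and $|e|\ge\ep$. This gives \eqref{sumedges}.

Finally, cut $[w,w']$ into consecutive subsegments, each contained in one of the sets $\pi(Q)$ or one of the large $A_j$, using each of these sets at most once. The increments of $\Psi$ on the subsegments of the first kind add up to at most $(\nu+1)\rho$. On the others they add up to at most $\sum_e|e\cap[w,w']|$. Let $\delta\to0$.
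\end{proof}

\subsection{A new height on the tree}

We now subordinate the time on $T$ itself. Let $\Sigma_m$ be the sum \eqref{sumedges} for $\alpha=1/m$, and choose $D_m$ with $L_i\le D_m\tau_i^m$. Put
$$\chi(\ep)=\sum_{m\ge1}c_m\ep^{1/m},\qquad c_m=\big(2^m(1+\Sigma_{m^2})(1+D_{m^2})\big)^{-m},\qquad h_e=\chi(|e|).$$
Then
\begin{equation}\label{heights}
|e|\ll h_e,\qquad\sum_i\sum_{e\subset A_i}h_e^{1/k}<\infty\ \text{ for every }k,\qquad\chi(L_i)\ll\tau_i .
\end{equation}
Indeed, $h_e\ge c_m|e|^{1/m}$ for all $m$. The double sum is at most $\sum_mc_m^{1/k}\Sigma_{mk}$, whose terms are at most $2^{-m}$ for $m\ge k$. For $m\ge k$ we also have $c_mL_i^{1/m}\le2^{-m}\tau_i^k$, and each of the other terms of $\chi(L_i)$ is $\ll\tau_i$.

Orient each edge away from $o$. Let $p_e:[0,h_e]\to e$ send $y$ to the point at length $|e|\theta(y/h_e)$ from the lower end. The map $G_e=\Psi\circ p_e$ is smooth and is flat at both ends. By Proposition \ref{stop}(3), applied to an $A_i$ containing $e$,
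\begin{equation}\label{Ge}
\|G_e^{(k)}\|\le C_k|e|^{1/2}h_e^{-k}\ll h_e .
\end{equation}
Define the \emph{height} of $v\in T$ by
$$y(v)=\sum_ey_e(v),\qquad y_e(v)=p_e^{-1}(\text{projection of $v$ onto }e).$$
It is continuous, and non-decreasing along segments issued from $o$. By Lemma \ref{edges}, the formula
$$\Gamma_v(y(w))=\Psi(w),\qquad w\in[o,v],$$
defines a continuous map on $[0,y(v)]$. If $v\in\VV$, this map is made of translates of the $G_e$ and satisfies \eqref{incr}. If $v$ is interior to an edge, it is a restriction of such a map. By \eqref{Ge} and Remark \ref{arcs}, $\Gamma_v$ is smooth and is flat at $0$. We extend it by a constant to $(-\infty,0]$. Then
\begin{equation}\label{uniform}
\|\Gamma_v^{(k)}\|\le C_k\qquad\text{for all }v\in T,\ k\ge1 .
\end{equation}

\subsection{Second homotopy: stopping at all vertices}

Fix $i$. Apply \eqref{alloc} to the numbers $h_e$, $e\subset A_i$, and multiply the resulting durations by $\tau_i$. We get durations $\tau_{i,e}$ with sum $\tau_i$. By \eqref{heights}, for every $m$ there is $b_m>0$, independent of $i$ and $e$, such that $\tau_{i,e}\ge b_m\tau_ih_e^{1/m}$ and $\tau_i\ge b_mh_e^{1/m}$. Therefore
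\begin{equation}\label{chain}
|e|\ll h_e\ll\tau_{i,e}.
\end{equation}

Identify $A_i$ with $\zu$ through the parameter of $F_i$. Let $\tilde x_i:P_i\to\zu$ be the increasing homeomorphism which runs through each edge $e$ during an interval $P_{i,e}$ of length $\tau_{i,e}$, by a rescaled copy of $\theta\circ\theta$. By Remark \ref{arcs} and \eqref{chain}, $\tilde x_i$ is smooth, it is flat at both ends, and
$$\|\tilde x_i^{(k)}\|\le C_k\sup_e\frac{|e|}{L_i}\tau_{i,e}^{-k}\le C_{k,\eta}L_i^{-\eta}.$$
Define
$$H(t,\la)=F_i\big((1-\la)x_i(t)+\la\tilde x_i(t)\big)\ \text{ for }t\in P_i,\qquad H(t,\la)=g(t)\ \text{ for }t\in S .$$
On $P_i\times\zu$, each derivative of $H$ of positive order is $O(L_i^{1/2})$, and it vanishes when $t$ is an endpoint of $P_i$. By Lemma \ref{glue}, $H$ is a thin homotopy from $g$ to a loop $\tilde g=\Psi\circ\tilde\pi$. Here $\tilde\pi$ equals $\pi$ on $S$, and on $P_i$ it is the point of $A_i$ with parameter $\tilde x_i$.

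\begin{lemma}
The function $h=y\circ\tilde\pi$ is smooth.
\end{lemma}

\begin{proof}
By the symmetry of $\theta$, on $P_{i,e}$ the function $h$ is an increasing or decreasing rescaled copy of $\theta$, of amplitude $h_e$. By \eqref{chain}, each of its derivatives tends to zero along the family $(P_{i,e})$.

Let $a<b$ lie outside the interiors of these intervals. Then $\tilde\pi(a)$ and $\tilde\pi(b)$ belong to $\VV$, so $y_e(\tilde\pi(b))-y_e(\tilde\pi(a))$ is $0$ or $\pm h_e$. If it is not zero, $\tilde\pi$ visits the interior of $e$ during $[a,b]$, and so $[a,b]$ contains some $P_{i,e}$. This proves \eqref{incr}, and Remark \ref{arcs} applies.
\end{proof}

\subsection{Third homotopy: contracting the tree}

For $k\ge0$ put
$$H_k(t,\la)=\Gamma_{\tilde\pi(t)}^{(k)}(\la h(t)).$$
Clearly $\partial_\la H_k=hH_{k+1}$. We claim that $\partial_tH_k=\la h'H_{k+1}$.

Let $t\ne t'$, and let $\mu$ be the minimum of $h$ between $t$ and $t'$. The last common point of the segments $[o,\tilde\pi(t)]$ and $[o,\tilde\pi(t')]$ is visited by $\tilde\pi$ between these two times, so its height is at least $\mu$. Thus $\Gamma_{\tilde\pi(t)}$ and $\Gamma_{\tilde\pi(t')}$ agree, with all their derivatives, on $(-\infty,\mu]$. Both $\la h(t)$ and $\la h(t')$ are within $C|t-t'|$ of $\la\mu$. Taylor's formula at $\la\mu$ and \eqref{uniform} give
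$$H_k(t',\la)-H_k(t,\la)=\la\big(h(t')-h(t)\big)H_{k+1}(t,\la)+O(|t-t'|^2),$$
which proves the claim.

These partial derivatives are bounded, so every $H_k$ is continuous. By induction, $H_0$ is smooth. Both of its partial derivatives are multiples of $H_1$, so its rank is at most one. Finally $H_0(t,1)=\tilde g(t)$, and $H_0=\Psi(o)$ on the three other sides of the square.

Running the three homotopies one after the other, each with the parameter $\theta(\la)$, proves Theorem \ref{thin}. \qed

\begin{proof}[Proof of Corollary \ref{holonomy}]
Composing with $\theta$, we may assume that both paths are flat at their endpoints. That (1) implies (2) is classical \cite{CP,SW}. That (2) implies (3) is the theorem of Tlas \cite{Tlas} recalled in the introduction. The equivalence of (3) and (4) is the uniqueness theorem of \cite{HL,BGLY}. If (3) holds, Theorem \ref{thin} and the groupoid identities for thin homotopy give
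$$\gamma_0\simeq\gamma_0\cdot(\gamma_1^{-1}\cdot\gamma_1)\simeq(\gamma_0\cdot\gamma_1^{-1})\cdot\gamma_1\simeq\gamma_1.\qedhere$$
\end{proof}

\begin{remark}
Paths and homotopies are often required to be constant near the boundary of their domain. Composing with a smooth cut-off in each variable shows that this convention leads to the same equivalence relation. The proof above uses $C^\infty$ smoothness in an essential way, and we make no claim about $C^n$ homotopies of $C^n$ loops for finite $n\ge2$.
\end{remark}

\section{An example separating $C^\infty$ from all finite orders}\label{example}

For real functions, straightness does not depend on the class. By Theorem \ref{main}, a real function which is $C^n$-subordinated for every $n$ is therefore $C^\infty$-subordinated. This fails in the plane.

Let $(q_k)_{k\ge1}$ be a dense sequence of distinct points of $(0,1)$, and put
$$u(t)=t+\sum_{k\ge1}\frac{(t-q_k)_+^k}{(k!)^2},\qquad Z(t)=(t,u(t)).$$
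Both coordinates are strictly increasing. Fix $n\ge2$. The terms with $k>n$ have a $C^n$ sum, so $u$ is $C^n$ on each of the closed intervals determined by $q_1,\dots,q_n$. By Lemma \ref{graph}, $\zu$ splits into finitely many intervals which are straight for the class $C^n$. Every bent interval contains one of the cutting points in its interior. Hence $V_n(Z)<\infty$, and $Z$ is $C^n$-subordinated.

On the other hand, $u$ is not $C^k$ near $q_k$, so it is $C^\infty$ on no interval. Suppose that $Z=g\circ f$ with $g=(g_1,g_2)$ smooth. Then $g_1'\ne0$ on some interval, and $u=g_2\circ g_1^{-1}$ is smooth on its image, a contradiction. In Definition \ref{defstraight} for the class $C^\infty$, the smoothness of $G$ thus cannot be dropped.

\end{document}
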